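\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Q{\mathbb Q}
\def\cQ{\mathcal Q}\def\cG{\mathcal G}\def\Per{\mathcal P}\def\sT{\mathsf T}
\def\MCG{\mathrm{MCG}}\def\Mod{\mathrm{Mod}}\def\Out{\mathrm{Out}}
\def\Gp{\Gamma_{\mathcal P}}\def\tM{\widetilde M}

\title{Self orbit equivalences of transitive pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

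\begin{abstract}
We determine, up to finite index, the group of mapping classes realized by the self orbit equivalences of a transitive pseudo-Anosov flow on a closed orientable non-geometric $3$-manifold. It is virtually an extension of the mapping class groups of the bases of the free Seifert pieces by an explicit abelian group of Dehn twists. As an application, we describe the isotopy classes of the partially hyperbolic diffeomorphisms modelled on a transitive Anosov flow with orientable foliations.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{self orbit equivalence} of a flow is a homeomorphism that sends oriented orbits to oriented orbits. For Anosov flows in dimension $3$, these symmetries have become the models of partially hyperbolic dynamics. Barthelm\'e, Fenley and Potrie \cite{BFP23} introduced \emph{collapsed Anosov flows}, which are partially hyperbolic diffeomorphisms obtained as factors of a self orbit equivalence. Fenley and Potrie \cite{FP25} showed that, orientability and virtually solvable fundamental groups aside, all transitive partially hyperbolic diffeomorphisms of $3$-manifolds are of this kind. Every self orbit equivalence of an oriented Anosov flow occurs \cite[Appendix B]{BoM25}.

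The classification is thus reduced to that of Anosov flows and of their self orbit equivalences. It was suggested in \cite[Section 1]{BFP23} that the second problem might be solved without solving the first. Self orbit equivalences homotopic to the identity are understood \cite{BG19}, so what remains is the following.

\begin{ques}\label{q}
Let $\phi$ be a transitive Anosov or pseudo-Anosov flow on $M$. What is the group $\Gamma(\phi)<\MCG(M)$ of isotopy classes of its self orbit equivalences?
\end{ques}

This is the flow-by-flow version of \cite[Problem 1.5]{BGHP20}, which asks for the mapping classes that contain partially hyperbolic diffeomorphisms. If $M$ is hyperbolic or a Sol manifold, then $\MCG(M)$ is finite. If $M$ is Seifert fibered, then $\phi$ is a geodesic flow up to finite covers \cite{BF13}, a case studied in \cite{BFP23,BM24}. So the question concerns the other manifolds, which we call \emph{non-geometric}.

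For transversely oriented $\R$-covered flows, Barthelm\'e and Mann \cite{BM24} found which products of Dehn twists along disjoint tori lie in $\Gamma(\phi)$, and described the group for some JSJ graphs. The Franks--Williams flow is treated in \cite{BFP23}. For general flows, certain twists are known to be realized: twists along transverse tori \cite{BGHP20,BFP23}, and twists along a quasi-transverse torus in the direction of a compact leaf, by Barthelm\'e and Paulet \cite[Section 5.3]{BP26}. It also follows from \cite{BFrM25} that $\Gamma(\phi)$ is virtually the stabilizer of the set of free homotopy classes of periodic orbits, but this stabilizer had not been computed.

We answer Question \ref{q}, up to finite index, for all transitive flows. Recall that a Seifert piece is \emph{periodic} if a power of its fiber is freely homotopic to a periodic orbit, and \emph{free} otherwise.

\begin{thmintro}\label{A}
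Let $\phi$ be a transitive pseudo-Anosov flow on a closed orientable non-geometric $3$-manifold. Then $\Gamma(\phi)$ has a finite index subgroup $\Gamma'$ with an exact sequence
\[1\to K\to\Gamma'\to Q\to 1,\]
where $K$ is a finitely generated abelian group of twists along tori, and $Q$ has finite index in the product of the mapping class groups of the bases of the free Seifert pieces. In particular, $\Gamma(\phi)$ is finitely presented.
\end{thmintro}

The group $K$ is given by a system of linear equations on the JSJ graph, which we now describe.

\subsection{Precise statement of results}

A JSJ torus $T$ is \emph{scalloped} if $\pi_1(T)$ contains two independent classes represented by periodic orbits. Otherwise $\pi_1(T)$ has one periodic direction, and it preserves an axis in each leaf space. We call a piece \emph{skew} if none of its boundary tori is scalloped and all the boundary planes of its universal cover have the same axes (Definition \ref{def:skew}). Free Seifert pieces are skew and periodic ones are not. The flow is $\R$-covered exactly when all its pieces are skew.

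A \emph{twist vector} $t$ assigns an element $t_T\in\pi_1(T)$ to each cooriented JSJ torus. It defines a product of Dehn twists $D_t$, which we call a \emph{multitwist}. Suppose for the moment that $\phi$ is Anosov with orientable foliations and that $M$ contains no embedded Klein bottle. Each non-scalloped torus then carries a translation number $d_T\colon\pi_1(T)\to\Z$, whose kernel is the periodic direction. We say that $t$ is \emph{balanced} if one can give each piece $P$ an integer $k_P$ so that
\begin{equation}\label{eq:bal}
k_P=0\ \text{ if $P$ is not skew},\qquad d_T(t_T)=k_P-k_{P'}
\end{equation}
for every non-scalloped torus $T$, cooriented from $P$ to $P'$. The general definition is Definition \ref{def:bal}. In the next two theorems, $M$ and $\phi$ are as in Theorem \ref{A}.

\begin{thmintro}\label{B}
If $D_t\in\Gamma(\phi)$, then $t$ is balanced. If $t$ is balanced, then $D_t^N\in\Gamma(\phi)$, where $N\geq1$ depends only on $M$. One can take $N=1$ unless some periodic piece has only scalloped boundary tori.
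\end{thmintro}

A finite index subgroup $\MCG^0(M)$ of $\MCG(M)$ acts on the base orbifolds $B_P$ of the Seifert pieces, which gives a homomorphism
\[\rho\colon\MCG^0(M)\to\prod_{P\text{ Seifert}}\Mod(B_P).\]
Its kernel is abelian. It is generated by the multitwists and by the \emph{vertical twists}, which rotate the fibers inside a Seifert piece.

\begin{thmintro}\label{C}
Let $\Gamma^0=\Gamma(\phi)\cap\MCG^0(M)$.
\begin{enumerate}
\item The image $\rho(\Gamma^0)$ is commensurable with the subgroup $\prod_{P\text{ free}}\Mod(B_P)$.
\item The group $\Gamma^0\cap\ker\rho$ is commensurable with the subgroup generated by the balanced multitwists and the vertical twists of the periodic pieces.
\end{enumerate}
\end{thmintro}

\begin{corintro}\label{D}
Assume in addition that $\phi$ is Anosov with orientable foliations and that $M$ contains no embedded Klein bottle. Suppose that there are $n$ JSJ tori, of which $n_{\rm sc}$ are scalloped, $k$ skew hyperbolic pieces, and $m$ periodic pieces, whose bases have total genus $g$. Then the group $K$ of Theorem \ref{A} has rank
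\[n+n_{\rm sc}+k-m+2g-\varepsilon,\]
where $\varepsilon=1$ if $\phi$ is $\R$-covered and $\varepsilon=0$ otherwise.
\end{corintro}

\begin{corintro}\label{E}
Let $\phi$ be a smooth transitive Anosov flow with orientable foliations on a closed orientable non-geometric $3$-manifold. The isotopy classes of the collapsed Anosov flows modelled on $\phi$ form the group described in Theorems \ref{B} and \ref{C}.
\end{corintro}

The main idea comes from the work of Barthelm\'e and Paulet on uniqueness of gluings \cite[Section 5]{BP26}, which extends arguments of \cite{BM24,BFM25}. They order the lines of lozenges associated with the tori, and show that this order detects the periodic orbits that cross the tori. They use it to compare two flows. We compute instead the symmetries of the order, one piece at a time. On a skew piece, the order turns out to be the lift to the line of a circular order on the boundary planes (Proposition \ref{prop:skew}). It therefore has a hidden symmetry, a shift, which plays the role of the one-step-up map of an $\R$-covered flow even when $\phi$ is not $\R$-covered. The integers $k_P$ count these shifts. On any other piece, no symmetry of the orbit space can act as a shift (Proposition \ref{prop:central}).

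\subsection*{Outline}
Section \ref{s:prelim} collects background. In Section \ref{s:order}, we set up the order and show that its piecewise symmetries preserve the free homotopy data. Section \ref{s:skew} describes skew pieces. Theorem \ref{B} is proved in Section \ref{s:twists}, and the other results in Section \ref{s:seifert}.

\section{Preliminaries}\label{s:prelim}

\begin{convention}
Throughout, $\phi$ is a transitive pseudo-Anosov flow on a closed orientable non-geometric $3$-manifold $M$. We write $G=\pi_1(M)$ and $\Gamma=\Gamma(\phi)$. A ``power'' of an element always has nonzero exponent.
\end{convention}

\subsection{The geometric JSJ decomposition}

We refer to \cite{AFW15,Joh79}. A canonical family of incompressible tori and one-sided Klein bottles cuts $M$ into pieces that are hyperbolic, or Seifert fibered over a hyperbolic orbifold. These surfaces lift to planes $\Pi_e$ in $\tM\simeq\R^3$, indexed by the edges of a dual tree $\sT$. The group $G$ acts on $\sT$, possibly with inversions. We let $G_v$ be the stabilizer of a vertex $v$, and set $A_e=G_v\cap G_w\simeq\Z^2$ for an edge $e=(v,w)$. Adjectives for pieces are also applied to vertices.

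If $v$ is a Seifert vertex, $h_v\in G_v$ denotes the regular fiber. The group $F_v=G_v/\langle h_v\rangle$ acts on the universal cover $\widetilde B_v$ of the base. This is a convex subset of $\mathbb H^2$ whose boundary geodesics correspond to the edges at $v$, and the stabilizer of the geodesic $e$ is $A_e/\langle h_v\rangle\simeq\Z$. For $e\neq e'$,
\begin{equation}\label{eq:acyl}
A_e\cap A_{e'}=\begin{cases}\langle h_v\rangle&\text{if $e$ and $e'$ meet at a Seifert vertex $v$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
By Waldhausen's theorem, $\MCG(M)=\Out(G)$. Each automorphism $\alpha$ of $G$ acts on $\sT$, with $\alpha(gv)=\alpha(g)\alpha(v)$.

\begin{lem}\label{lem:planes}
Let $A\simeq\Z^2$ be a subgroup of $G$ acting cocompactly on two properly embedded planes $\Pi,W\subset\tM$.
\begin{enumerate}
\item If no power of $g$ lies in $A$, then $d(g^no,\Pi)\to\infty$ as $|n|\to\infty$, for all $o\in\tM$.
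\item Two points far enough from $\Pi$ are separated by $\Pi$ if and only if they are separated by $W$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $\gamma\in G$ with $d(\gamma o,\Pi)\leq R$ lie in finitely many cosets $A\gamma$, and the cosets $Ag^n$ are distinct. This gives (1). The tori $\Pi/A$ and $W/A$ are homotopic in the aspherical manifold $\tM/A$. The lifted homotopy is proper and stays at bounded distance from $\Pi$. A path whose endpoints avoid it has the same mod $2$ intersection number with $\Pi$ and $W$.
\end{proof}

\subsection{The orbit space}

The orbit space $\cQ$ of the lifted flow is a plane with a $G$-invariant pair of singular foliations. For $x\in\cQ$, we write $s(x)$ and $u(x)$ for its stable and unstable leaves, and $O_x\subset\tM$ for the corresponding orbit. A point or a leaf is \emph{periodic} if its stabilizer is nontrivial. An element $g\neq1$ is \emph{periodic} if it fixes a point of $\cQ$. The set $\Per$ of periodic elements is the \emph{free homotopy data} of $\phi$.

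Lozenges are open sets. As in \cite{BP26}, an \emph{$s$-line} (resp.\ \emph{$u$-line}) is a chain in which consecutive lozenges share a stable (resp.\ unstable) side. The following facts are due mostly to Barbot and Fenley. See \cite{Bar95b,Fen98}, \cite[Sections 5 and 6]{BF13}, \cite[Section 2]{BFM25} and the book \cite{BM25}.

\begin{itemize}
\item[(F1)] Leaves are properly embedded, and a stable and an unstable leaf meet at most once. A periodic leaf has infinite cyclic stabilizer and contains exactly one periodic point. An element fixing that point contracts one of its two leaves and expands the other. By transitivity, periodic points are dense, and so is the $G$-orbit of each leaf.

\item[(F2)] For $p\in\Per$, the points fixed by some power of $p$ are the vertices of a locally finite tree $\cG(p)$, whose edges are the lozenges joining them. A power of $p$ acts trivially on $\cG(p)$. These lozenges are pairwise disjoint, and no leaf through a vertex of $\cG(p)$ meets any of them.

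\item[(F3)] Each subgroup $A\simeq\Z^2$ contains a periodic element. For each such $p$, the group $A$ preserves a unique bi-infinite path in $\cG(p)$, the \emph{$p$-chain} of $A$. It acts on this path by translations, and the kernel consists of the elements with a power in $\langle p\rangle$.

\item[(F4)] Call $A$ \emph{scalloped} if it contains two independent periodic elements. This holds if and only if $A$ preserves a scalloped region $U_A$, and if and only if one of its chains is an $s$-line or a $u$-line. In that case, $A$ has exactly two chains, an $s$-line and a $u$-line. The trivially foliated open set $U_A$ is the union of the lozenges and open shared sides of either of them.

\item[(F5)] The boundary of a scalloped region consists of four families of pairwise non-separated leaves. If a sequence of leaves converges to infinitely many leaves, then these lie in the boundary of a unique scalloped region.
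\end{itemize}

Note that $\Per$ is closed under taking roots. Indeed, if $g^k\in\Per$, then $g$ acts with finite order on $\cG(g^k)$. So it fixes a vertex, or it exchanges the corners of a lozenge and then fixes a leaf.

\begin{thm}[{\cite[Theorem 1.3]{BFrM25}, \cite[Theorem 1.3 and Section 1.1]{BFM25}}]\label{thm:BFrM}
Let $m_0$ be the number of periodic pieces of $\phi$ that have only scalloped boundary tori. Up to isotopic equivalence and reversal of time, at most $2^{m_0}$ pseudo-Anosov flows on $M$ have free homotopy data $\Per$.
\end{thm}

Let $\Gp<\MCG(M)$ be the stabilizer of $\Per$. It permutes these flows, so $\Gamma$ has index at most $2^{m_0+1}$ in $\Gp$. If $m_0=0$, each class in $\Gp$ contains a homeomorphism sending orbits to orbits, possibly reversing their direction.

\subsection{Cells and walls}

Let $A\simeq\Z^2$ be a subgroup of $G$. If $A$ is not scalloped, it has a single chain $C_A$, and the \emph{cells} of $A$ are the lozenges of $C_A$. If $A$ is scalloped, its only cell is $U_A$. In both cases, no nontrivial element of $A$ fixes a point in a cell. We write $I^s(c)$ and $I^u(c)$ for the open intervals of stable and unstable leaves that cross a cell $c$, so that $c\simeq I^s(c)\times I^u(c)$.

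There is a properly embedded plane $W_A\subset\tM$, a \emph{wall}, on which $A$ acts cocompactly and which has the following property. An orbit $O_x$ not contained in $W_A$ meets it if and only if $x$ lies in a cell of $A$; it then meets it once, and changes side. If $A$ is not scalloped, $W_A$ is the lift of a Birkhoff torus, made of the orbits of the corners and one transverse strip over each lozenge \cite{Bar95b}, \cite[Proposition 6.7]{BF13}. If $A$ is scalloped, it acts properly and cocompactly on the grid that its two chains draw on $U_A$, and $W_A$ is an equivariant section of $\tM\to\cQ$ over $U_A$.

We say that a cell \emph{points to} the side of $W_A$ that its orbits enter. We make no assumption on how different walls intersect.

\section{Free homotopy data and the order on cells}\label{s:order}

The goal of this section is Proposition \ref{prop:glue}, a piecewise and equivariant form of the criterion of \cite[Section 5]{BP26}. We give a direct proof, which does not need the tori to be in good position.

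For an edge $e$, we write $C_e$, $U_e$, $W_e$ for the objects attached to $A_e$, and we call $e$ scalloped if $A_e$ is. A cell is always considered together with its edge, since two edges may have a lozenge in common. By Lemma \ref{lem:planes}, the two sides of $W_e$ correspond to the two components of $\sT\smallsetminus e$.

\subsection{Crossing the walls}

If the stabilizer of a periodic point $y$ meets $A$ trivially, then both ends of $O_y$ go infinitely far from $W_A$, by Lemma \ref{lem:planes}. So each end lies on a definite side of $W_A$. Orbits in a stable leaf are forward asymptotic, and orbits in an unstable leaf are backward asymptotic. This proves:

\begin{lem}\label{lem:sides}
Let $y,y'$ be periodic points whose stabilizers meet $A$ trivially.
\begin{enumerate}
\item A point of $s(y)\cap u(y')$ lies in a cell of $A$ if and only if the forward end of $O_y$ and the backward end of $O_{y'}$ are on different sides of $W_A$.
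\item A cell crossed by $s(y)$ points to the side of the forward end of $O_y$. A cell crossed by $u(y)$ points away from the side of the backward end.
\end{enumerate}
\end{lem}

Take $A=A_e$, and let $g$ generate the stabilizer of such a point $y$. If a power of $g$ fixes a vertex $v$, then both ends of $O_y$ are on the side of $v$. If $g$ is hyperbolic on $\sT$, then the ends of $O_y$ follow the ends of its axis. Hence \emph{a periodic point lies in a cell of $e$ if and only if its stabilizer is hyperbolic and $e$ is on its axis}. The cells containing it all point the same way along this axis. By density of periodic points, the direction of a cell does not depend on the choice of walls. It is respected by $G$ and by lifts of self orbit equivalences.

\begin{lem}\label{lem:oneside}
Let $A$ be scalloped and $p\in A$ periodic. The orbits of the vertices of $\cG(p)$ all lie on the same side of $W_A$. If the $p$-chain is an $s$-line, this is the side to which $U_A$ points.
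\end{lem}

\begin{proof}
Up to reversing time, the $p$-chain is an $s$-line. Each of its corners $y$ bounds a stable half-leaf contained in $U_A$. An orbit of this half-leaf crosses $W_A$ and is forward asymptotic to $O_y$. As $p$ preserves each side of $W_A$, and $O_y$ misses $W_A$, the orbit $O_y$ lies on the side to which $U_A$ points. Any other lozenge of $\cG(p)$, together with its corners, is a connected set disjoint from $U_A$. So the orbits of its corners are on the same side. We conclude because $\cG(p)$ is connected.
\end{proof}

\subsection{The order}

\begin{defi}
Let $c,c'$ be cells of distinct edges $e,e'$. We write $c\prec c'$ if $c\cap c'\neq\emptyset$ and $c$ points toward $e'$.
\end{defi}

In that case $c'$ points away from $e$, as one sees from a periodic point of $c\cap c'$.

\begin{lem}\label{lem:nest}
If $c\prec c'$, then $I^s(c')\subset I^s(c)$ and $I^u(c)\subset I^u(c')$. If moreover $A_e\cap A_{e'}$ contains no periodic element, then both inclusions are relatively compact. If in addition the cells are lozenges, the stable leaves of the corners of $c'$ cross $c$, and the unstable leaves of the corners of $c$ cross $c'$.
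\end{lem}

\begin{proof}
We treat stable leaves; the other case follows by reversing time. Choose a non-periodic unstable leaf $u$ that meets $c\cap c'$. Then $u\cap c$ is a bounded open arc. Each of its endpoints lies on the stable leaf of a point fixed by a nontrivial element of $A_e$. (If $e$ is scalloped, $u$ crosses exactly one lozenge of its $u$-line.) The same holds for $u\cap c'$.

Suppose that an endpoint of $u\cap c$ lies in $c'$. Then $c'$ is crossed by a leaf $s(y)$, where $y$ is fixed by some $p\in A_e\smallsetminus\{1\}$. We claim that $c'$ points toward $e$, which is a contradiction. If no power of $p$ lies in $A_{e'}$, this is Lemma \ref{lem:sides}(2). Otherwise we may assume that $p\in A_{e'}$. By (F2), $s(y)$ crosses no lozenge of the $p$-chain of $A_{e'}$. So $e'$ is scalloped and this chain is an $s$-line. Choose $a\in A_e$ with no power in $A_{e'}$. The points $a^ny$ are vertices of $\cG(p)$, and for large $n$ their orbits contain points far from $W_{e'}$ on the side of $e$. The claim now follows from Lemma \ref{lem:oneside}.

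Thus $u\cap c'\subset u\cap c$. If these arcs share an endpoint, its stable leaf has a cyclic stabilizer that meets both $A_e$ and $A_{e'}$ nontrivially, so $A_e\cap A_{e'}$ contains a periodic element. If they do not, the closure of $u\cap c'$ lies in $c$, which gives the remaining statements.
\end{proof}

\begin{prop}\label{prop:glue}
Let $\alpha$ be an automorphism of $G$. Let $\theta$ be a bijection of the set of all cells, sending the cells of each edge $e$ to those of $\alpha(e)$. Assume that:
\begin{enumerate}
\item $\theta(gc)=\alpha(g)\theta(c)$ for all $g$ and $c$;
\item for cells of two edges with a common vertex, $c\prec c'$ if and only if $\theta(c)\prec\theta(c')$;
\item $\alpha(\Per\cap G_v)=\Per\cap G_{\alpha(v)}$ for every vertex $v$.
\end{enumerate}
Then $\alpha(\Per)=\Per$.
\end{prop}

\begin{proof}
Elements that are not hyperbolic on $\sT$ have their square in a vertex group, so they are covered by (3). Let $g$ be hyperbolic, with axis $(e_i)_{i\in\Z}$ and $ge_i=e_{i+n}$, $n>0$. We claim that $g$ is periodic if and only if there are cells $c_i$ of $e_i$, with $gc_i=c_{i+n}$, such that either $c_i\prec c_{i+1}$ for all $i$ or $c_{i+1}\prec c_i$ for all $i$. By (1) and (2), this condition holds for $g$ if and only if it holds for $\alpha(g)$.

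If $g$ fixes a point, take the cells containing it. Conversely, up to inverting $g$, assume that $c_i\prec c_{i+1}$, and let $I=I^s(c_0)$. By Lemma \ref{lem:nest}, $gI\subset I$ and $I^u(c_0)\subset gI^u(c_0)$. So $c_0$ meets $c_{2n}$, and $c_0\prec c_{2n}$. By \eqref{eq:acyl} and Lemma \ref{lem:nest}, the closure of $g^2I$ in $I$ is a compact interval. Since $g$ maps it into itself, $g$ fixes a leaf and is periodic.
\end{proof}

\section{Skew pieces}\label{s:skew}

In this section, we identify the vertices at which the order admits a shift. The use of axes goes back to the study of free Seifert pieces by Barbot \cite{Bar96} and Barbot--Fenley \cite{BF21}.

\subsection{Axes}

Let $A$ be non-scalloped. Write $C_A=(L_i)_{i\in\Z}$, where $L_i$ has corners $x_{i-1}$ and $x_i$. We call $s(x_i)$ and $u(x_i)$ the \emph{corner leaves}. By (F4), the maximal lines in $C_A$ are finite.

The \emph{stable axis} $\Lambda^s_A$ is the set of stable leaves $\ell$ such that the $x_i$ with $i\ll0$ and the $x_i$ with $i\gg0$ lie in two distinct components $\ell^-$ and $\ell^+$ of $\cQ\smallsetminus\ell$. The \emph{unstable axis} $\Lambda^u_A$ is defined in the same way, and satisfies the analogue of the next lemma.

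\begin{lem}\label{lem:axis}\mbox{}
\begin{enumerate}
\item The leaf $s(x_i)$ is in $\Lambda^s_A$ if and only if $L_i$ and $L_{i+1}$ do not share an unstable side.
\item A leaf of $I^s(L_i)$ crosses exactly the lozenges of the maximal $u$-line containing $L_i$. It is in $\Lambda^s_A$ if and only if this line has odd length.
\item There are no other leaves in $\Lambda^s_A$. The axis is totally ordered along the chain, and one of its leaves is between two others if and only if it separates them.
\item Each compact set lies in $\ell^-$ for all large enough $\ell\in\Lambda^s_A$, and in $\ell^+$ for all small enough $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $Y=\bigcup_i (L_i\cup\{x_i\})$ is connected, so each leaf of the axis meets it. By (F2), $s(x_i)$ meets $Y$ only at $x_i$. It separates $L_i$ from $L_{i+1}$ unless they share an unstable side. This gives (1), and shows that distinct maximal $u$-lines are separated by corner leaves. The corners of a $u$-line lie alternately on the two sides of any stable leaf crossing it. This gives (2) and (3).

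For (4), it is enough by symmetry to show that the closed $A$-invariant set $Z=\bigcap_\ell\ell^+$ is empty. Otherwise it has nonempty boundary. The leaves meeting $\partial Z$ are limits of a cofinal sequence in $\Lambda^s_A$, and they form an $A$-invariant family. This family is infinite, because leaf stabilizers are cyclic. By (F5), $A$ then preserves a scalloped region, a contradiction.
\end{proof}

\begin{defi}\label{def:skew}
A vertex $v$ is \emph{skew} if no edge at $v$ is scalloped, and all the edges at $v$ have the same stable axis $\Lambda^s_v$ and the same unstable axis $\Lambda^u_v$.
\end{defi}

The name is borrowed from \cite{BP26}, where it denotes a piece cut from a skew Anosov flow. We will not need to compare the two notions. By Lemma \ref{lem:axis}(3), the orders that the various edges define on $\Lambda^s_v$ agree up to reversal. We fix one of the two.

\subsection{The order at a skew vertex}

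A cell of an edge at $v$ is \emph{inward} if it points toward $v$, and \emph{outward} otherwise. An \emph{entrance gate} is a maximal run of consecutive inward cells in a chain. An \emph{exit gate} is a maximal run of outward cells. Let $X_v$ be the set of exit gates of all the edges at $v$.

\begin{prop}\label{prop:skew}
Let $v$ be skew, and let $e\neq e'$ be edges at $v$.
\begin{enumerate}
\item The group $A_e\cap A_{e'}$ contains no periodic element.
\item Entrance gates are finite $u$-lines, and exit gates are finite $s$-lines.
\item The axis $\Lambda^s_v$ is order isomorphic to $\R$. The exit gates occupy pairwise disjoint open intervals in it, so that $X_v$ is totally ordered.
\item Between two consecutive exit gates of $e$ lies exactly one exit gate of $e'$.
\item Let $c$ be an inward cell of $e$ and $c'$ an outward cell of $e'$. Then $c\prec c'$ if and only if the gate of $c'$ lies between the two exit gates adjacent to the gate of $c$.
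\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} Suppose that $p\in A_e\cap A_{e'}$ is periodic. Then $C_e$ and $C_{e'}$ are paths in $\cG(p)$. A corner leaf $s(x_i)\in\Lambda^s_v$ of $C_e$ crosses no lozenge of $C_{e'}$, so $x_i$ is a corner of $C_{e'}$. This happens for arbitrarily large and arbitrarily small $i$, so the two paths coincide. The group of elements of $G$ translating this path has cyclic kernel, so it contains $A_e$ and $A_{e'}$ with finite index. This contradicts \eqref{eq:acyl} and proves (1).

In particular, $e$ and $e'$ have no corner leaf in common, and Lemma \ref{lem:sides}(2) gives:
\begin{itemize}
\item[$(*)$] A stable corner leaf of $e$ crosses only inward cells of $e'$. An unstable corner leaf of $e$ crosses only outward cells of $e'$.
\end{itemize}

\smallskip\noindent\textbf{Step 2.} Suppose that $C_e$ has a maximal $u$-line of even length. The stable leaves of its two extremal corners are then consecutive in $\Lambda^s_v$. But they are not corner leaves of $e'$, so each of them lies in an open interval $I^s(c')\subset\Lambda^s_v$. This is impossible. So all maximal $u$-lines have odd length, and so do all maximal $s$-lines. Hence each chain at $v$ divides $\Lambda^s_v$ into the open intervals $I^s(c)$, separated by corner leaves, and $\Lambda^s_v\simeq\R$. The same holds for $\Lambda^u_v$.

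\smallskip\noindent\textbf{Step 3.} Let $c$ be an inward cell of $e$. The axis associated with a periodic point of $c$ enters $v$ through $e$ and leaves through another edge. So $c\prec c''$ for some outward cell $c''$. By (1) and Lemma \ref{lem:nest}, both unstable corner leaves of $c$ cross $c''$, and thus belong to $\Lambda^u_v$. By Lemma \ref{lem:axis}, $c$ shares no stable side with its neighbors, and the leaves of $I^u(c)$ cross no other cell of $e$. Symmetrically, an outward cell shares no unstable side with its neighbors. We deduce:
\begin{itemize}
\item[$(**)$] Let $c$ be an inward cell of $e$ and $c'$ an outward cell of $e'$. If $I^u(c)$ meets $I^u(c')$, or if $I^s(c)$ meets $I^s(c')$, then $c\prec c'$.
\end{itemize}
Indeed, in the first case, choose a periodic point $z\in c'$ with $u(z)\in I^u(c)$. Seen from $v$, the forward end of $O_z$ lies beyond $e'$. Its backward end lies beyond $e$, by Lemma \ref{lem:sides}(2). So $z$ lies in a cell of $e$, which can only be $c$. The second case is symmetric.

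Now let $L_i$ and $L_{i+1}$ be consecutive inward cells of $e$, and choose $c''$ with $L_i\prec c''$ as above. The leaf $u(x_i)$ lies in $I^u(c'')$ and is an endpoint of $I^u(L_{i+1})$. By $(**)$, $L_{i+1}\prec c''$. So $I^s(c'')\subset I^s(L_i)\cap I^s(L_{i+1})$, and the two lozenges share an unstable side. With the symmetric argument, this proves (2).

\smallskip\noindent\textbf{Step 4.} For a gate $R$, let $I^s(R)$ and $I^u(R)$ be the open intervals of leaves that meet its lozenges or their open shared sides. Let $R'$ be an exit gate of $e'$. By $(*)$, the closure of $I^s(R')$ contains no corner leaf of $e$. So it lies in $I^s(c)$ for some cell $c$ of $e$. Its endpoints are corner leaves of $e'$, so $c$ is inward. Thus $I^s(R')\subset I^s(R)$ for a unique entrance gate $R$ of $e$. This completes the proof of (3).

Symmetrically, each entrance gate $R$ of $e$ satisfies $I^u(R)\subset I^u(R')$ for a unique exit gate $R'$ of $e'$. For any entrance gate $R$ of $e$, any exit gate $R'$ of $e'$, and cells $c\in R$ and $c'\in R'$, Lemma \ref{lem:nest} and $(**)$ now give
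\[c\prec c'\iff I^s(R')\subset I^s(R)\iff I^u(R)\subset I^u(R').\]
This proves (4) and (5).
\end{proof}

Let $\tau_v$ send each gate at a skew vertex $v$ to the next gate of the same kind in its chain. By (4), it is an increasing bijection of $X_v$. By (5), the relation $\prec$ between cells at $v$ depends only on their gates, and $\tau_v$ preserves it. We call the elements of $\langle\tau_v\rangle$ the \emph{shifts} at $v$. If $v$ is not skew, the only shift is the identity, by convention.

By (4), an exit gate is determined by its edge and by its position among the exit gates of one fixed edge. So \emph{an increasing bijection of $X_v$ that preserves each edge is a shift}. Also, the set $X_v/\tau_v$ of edges at $v$ inherits a circular order, of which $X_v$ is the universal cover.

\begin{lem}\label{lem:per}
If $v$ is skew, then $G_v$ acts faithfully on $X_v$ by monotone bijections. An element $g\in G_v\smallsetminus\{1\}$ is periodic if and only if it is decreasing or has bounded orbits.
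\end{lem}

\begin{proof}
The group $G_v$ acts monotonically on $\Lambda^s_v\simeq\R$. So an element that is decreasing or has bounded orbits fixes a leaf. Conversely, let $g$ be increasing and fix $z\in\cQ$. By Lemma \ref{lem:axis}(4), the $g$-invariant set $\{\ell\in\Lambda^s_v: z\in\ell^+\}$ is nonempty and bounded above. So $g$ preserves a proper nonempty initial segment of $X_v$. As $g$ commutes with $\tau_v$, its orbits are bounded. Finally, a nontrivial element acting trivially on $X_v$ would be periodic and lie in every $A_e$, contradicting Proposition \ref{prop:skew}(1).
\end{proof}

\subsection{Recognizing skew vertices}

Let $h$ be a homeomorphism of $\cQ$ that preserves the pair of foliations and commutes with a finite index subgroup of $G_v$. For each edge $e$ at $v$, it commutes with a finite index subgroup of $A_e$. By (F3), it preserves each chain of $A_e$ and acts on it by a translation, possibly trivial.

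\begin{prop}\label{prop:central}
Assume that $h$ preserves each foliation and translates nontrivially the chain of some non-scalloped edge $e_0$ at $v$. Then $v$ is skew, and no power of $h$ preserves a scalloped region.
\end{prop}

\begin{proof}
Order $C_{e_0}$ so that $h$ moves forward. By Lemma \ref{lem:axis}(4), for each $\ell\in\Lambda^s_{e_0}$ and each compact set $S$, we have $h^nS\subset\ell^+$ and $h^{-n}S\subset\ell^-$ for large $n$. In particular, $h$ has no fixed point.

Let $\lambda$ be any stable leaf. It lies in $\ell^-$ for large $\ell$, and in $\ell^+$ for small $\ell$. This has two consequences. First, $\lambda$ and $h^n\lambda$ are separated by a leaf for large $n$. By (F5), no power of $h$ preserves a scalloped region. Second, there are components $\lambda^\pm$ of $\cQ\smallsetminus\lambda$ such that $h^{\pm n}S\subset\lambda^\pm$ for each compact $S$ and large $n$.

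So no edge $e$ at $v$ is scalloped, and $h$ translates $C_e$ nontrivially. Hence $\Lambda^s_e=\{\lambda:\lambda^+\neq\lambda^-\}$, which does not depend on $e$. The same argument applies to unstable leaves.
\end{proof}

\begin{coro}\label{cor:free}
A free Seifert vertex $v$ is skew, and no subgroup $\Z^2$ containing $h_v$ is scalloped. A periodic vertex is not skew. All vertices are skew if and only if $\phi$ is an $\R$-covered Anosov flow.
\end{coro}

\begin{proof}
Let $v$ be free, and suppose that all its edges are scalloped. A periodic point in one of their cells gives two cells $U\prec U'$ at $v$. By \eqref{eq:acyl} and Lemma \ref{lem:nest}, $I^s(U')$ is relatively compact in $I^s(U)$. Both intervals are $h_v$-invariant, so $h_v$ fixes a leaf, a contradiction. Hence some edge at $v$ is not scalloped. Since $h_v$ is not periodic, it translates its chain nontrivially, and Proposition \ref{prop:central} applies. The second statement follows from Proposition \ref{prop:skew}(1).

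If all vertices are skew, they have a common stable axis, which is $G$-invariant. By (F1), each stable leaf has a translate that crosses a cell, so the axis contains all stable leaves. No leaf $\ell$ is singular, since the leaves in a third component of $\cQ\smallsetminus\ell$ would not be in the axis. Any two leaves are separated by a third, so the leaf space is $\R$. Conversely, if the leaf spaces are lines, then no two lozenges share a side. So no edge is scalloped, and by Lemma \ref{lem:axis} each axis is a whole leaf space.
\end{proof}

The next lemma is a combinatorial form of the description of free pieces in \cite{Bar96,BF21}.

\begin{lem}\label{lem:fuchs}
If $v$ is a free Seifert vertex, the circular order on $X_v/\tau_v$ is, up to reversal, the order of the boundary geodesics around $\widetilde B_v$.
\end{lem}

\begin{proof}
Let $g\in G_v$ project to a non-peripheral element of infinite order, with axis $\gamma\subset\widetilde B_v$. The group $A=\langle g^2,h_v\rangle$ is not scalloped, and it acts cocompactly on the plane of $\tM$ above $\gamma$. We claim that the edges to the right of $\gamma$ form an interval in $X_v/\tau_v$.

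Fix an edge $e_0$ on the left and an inward cell $c_0$ of $e_0$. Let $R_1<R_2<R_3$ be exit gates with $I^s(R_j)\subset I^s(c_0)$, belonging to edges $e_1,e_2,e_3$. Assume that $e_1$ and $e_3$ are on the right; we must show that $e_2$ is too. Choose periodic points $y_0\in c_0$ and $y_j$ in a cell of $R_j$. Their stabilizers are hyperbolic on $\sT$, so they meet $A$ trivially. The backward end of $O_{y_0}$ lies beyond $e_0$, and the forward end of $O_{y_j}$ lies beyond $e_j$. By Lemma \ref{lem:sides}(1), the point $z_j=s(y_j)\cap u(y_0)$ lies in a cell of $A$ if and only if $e_j$ is on the right.

By Lemma \ref{lem:axis}(2), $z_1$ and $z_3$ lie in the same $s$-line of $C_A$. The arc of $u(y_0)$ between them contains $z_2$, and lies in the lozenges and shared sides of that line. As $s(y_2)$ is not a corner leaf of $C_A$, the point $z_2$ is in a cell. This proves the claim.

Now let $e_1,\dots,e_4$ be in cyclic order around $\widetilde B_v$. The endpoints of axes are dense among pairs of limit points, so some $\gamma$ separates $\{e_1,e_2\}$ from $\{e_3,e_4\}$. These pairs are therefore unlinked in $X_v/\tau_v$, and so are $\{e_2,e_3\}$ and $\{e_4,e_1\}$. Thus the two circular orders have the same linked pairs, and they agree up to reversal.
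\end{proof}

\section{Multitwists}\label{s:twists}

\subsection{Balanced twist vectors}

In general, a \emph{twist vector} assigns to each oriented edge $e=(v,w)$ an element $t_e\in A_e$, with $t_{(w,v)}=t_{(v,w)}^{-1}$ and $t_{\gamma e}=\gamma t_e\gamma^{-1}$ for $\gamma\in G$. Fix a vertex $v_0$, and let $g_v$ be the product of the $t_e$ along the path from $v_0$ to $v$. The formula $\alpha_t(\gamma)=g_{\gamma v_0}\gamma$ defines an automorphism of $G$, and
\begin{equation}\label{eq:twist}
g_w=g_v\,t_{(v,w)},\qquad g_{\gamma v}=\alpha_t(\gamma)\,g_v\,\gamma^{-1}.
\end{equation}
So $\alpha_t$ acts as $g_v$ on the edges at $v$, and as conjugation by $g_v$ on $G_v$. Its class is the multitwist $D_t$. It is supported near the JSJ surfaces, and $t\mapsto D_t$ is a homomorphism.

\begin{defi}\label{def:bal}
The vector $t$ is \emph{balanced} if one can choose a shift $\sigma_v$ at each vertex, with $\sigma_{\gamma v}=\gamma\sigma_v\gamma^{-1}$, so that for each non-scalloped edge $e=(v,w)$:
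\begin{itemize}
\item if $v$ or $w$ is skew, then $\sigma_v=t_e\sigma_w$ on the gates of $e$;
\item otherwise, $t_e$ fixes every cell of $e$.
\end{itemize}
\end{defi}

Balanced vectors form a group. Suppose that $\phi$ is Anosov with orientable foliations. We can then order all the $\Lambda^s_v$ by the transverse orientation, and the family $(\tau_v)$ is equivariant. If $e$ has a skew endpoint $v$, define $d_e$ by requiring that $a\in A_e$ acts on the gates of $e$ as $\tau_v^{d_e(a)}$. Otherwise, let $d_e(a)$ be the translation of $a$ along $C_e$. Writing $\sigma_v=\tau_v^{k_v}$, we recover \eqref{eq:bal}.

\subsection{Proof of Theorem \ref{B}}\mbox{}

\smallskip\noindent\textbf{Step 1: necessity.} Suppose that $D_t$ contains a self orbit equivalence. A suitable lift induces a homeomorphism $f$ of $\cQ$ that preserves each foliation and satisfies $f\gamma=\alpha_t(\gamma)f$. Set $f_v=g_v^{-1}f$. By \eqref{eq:twist},
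\begin{equation}\label{eq:fv}
f_{\gamma v}=\gamma f_v\gamma^{-1},\qquad f_v=t_{(v,w)}f_w .
\end{equation}
In particular, $f_v$ commutes with $G_v$. If $v$ is not skew, $f_v$ fixes every cell at $v$, by Proposition \ref{prop:central}. If $v$ is skew, $f_v$ translates each chain at $v$ and respects the directions of cells. So it induces an increasing bijection of $X_v$ that preserves each edge, that is, a shift $\sigma_v$. By \eqref{eq:fv}, $t$ is balanced.

\smallskip\noindent\textbf{Step 2: sufficiency.} Suppose that $t$ is balanced. We define $\theta$ on the cells of an edge $e=(v,w)$ as follows.
\begin{itemize}
\item If neither endpoint is skew, then $t_e$ fixes each cell of $e$, whether or not $e$ is scalloped. We set $\theta=g_v=g_w$.
\item If $v$ is skew and $w$ is not, we set $\theta=g_w$. On gates, this equals $g_vt_e=g_v\sigma_v$.
\item If both are skew, each gate is an entrance gate for one endpoint and an exit gate for the other. By Proposition \ref{prop:skew}(2), it is a single cell. We set $\theta=g_v\sigma_v=g_w\sigma_w$.
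\end{itemize}
By \eqref{eq:twist}, $\theta$ is $\alpha_t$-equivariant. It acts as $g_v$ on the cells at a non-skew vertex $v$, and as $g_v\sigma_v$ on the gates at a skew vertex. In both cases it preserves $\prec$. As $\alpha_t$ is a conjugation on each vertex group, Proposition \ref{prop:glue} gives $D_t\in\Gp$. By Theorem \ref{thm:BFrM}, $[\Gp:\Gamma]$ is bounded in terms of the number of Seifert pieces. This gives $N$.

\smallskip\noindent\textbf{Step 3: the case $m_0=0$.} Let $t$ be balanced. By Step 2 and Theorem \ref{thm:BFrM}, $D_t$ contains a homeomorphism sending orbits to orbits. We are done unless it reverses their direction, so assume that it does. Define $f_v$ as in Step 1. These maps satisfy \eqref{eq:fv}, but they now exchange the two foliations and reverse the directions of cells.

Since $f_v$ preserves each chain at $v$, none of these chains is an $s$-line, and $f_v$ translates each of them nontrivially. By Proposition \ref{prop:central}, applied to $f_v^2$, every vertex is skew. So $\phi$ is $\R$-covered, and the directions of the cells alternate along each chain. Thus $\sigma_v^{-1}f_v$ translates each chain at $v$ by an odd amount, and its square is a nontrivial shift. This shift orients the stable leaf space. By \eqref{eq:fv} and Definition \ref{def:bal}, adjacent vertices give the same orientation, and $G$ preserves it.

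Hence $\phi$ is a skew Anosov flow with orientable foliations. Such a flow is isotopically equivalent to its inverse (\cite[Th\'eor\`eme C]{Bar95a}, see also \cite[Section 2.1]{BM24}). Composing the two equivalences, we get $D_t\in\Gamma$. \qed

\section{Seifert pieces and the structure of the group}\label{s:seifert}

\subsection{The action on the bases}

Let $\MCG^0(M)$ consist of the classes of the automorphisms $\alpha$ with the following two properties. First, $\alpha$ agrees with a conjugation on the group of each hyperbolic vertex. Second, for each oriented edge $e$, there is $g\in G$ such that $\alpha(e)=ge$ and $\alpha$ is conjugation by $g$ on $A_e$. This subgroup has finite index, by Mostow rigidity and because the fibers of adjacent Seifert vertices are independent.

For a Seifert vertex $v$, let $\Mod(B_v)<\Out(F_v)$ consist of the classes that restrict to a conjugation on each peripheral subgroup. By the Dehn--Nielsen--Baer theorem for orbifolds \cite{ZVC80}, this is a finite index subgroup of the mapping class group of $B_v$ (isotopies may move the boundary), and it is finitely presented. Restricting to one vertex above each Seifert piece defines $\rho$.

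A \emph{vertical twist} is a homeomorphism supported in the interior of a Seifert piece that rotates each fiber. It acts on $G_v$ by an automorphism $g\mapsto h_v^{\chi(g)}g$ which is the identity on every $A_e$, and every such automorphism arises in this way \cite[\S25]{Joh79}. So an element of $\ker\rho$, once composed with vertical twists, is a conjugation by some $g_v$ on each $G_v$. Choosing the $g_v$ equivariantly, we see that it is the multitwist with $t_{(v,w)}=g_v^{-1}g_w$. Rotations of the fibers commute, and so do maps with disjoint supports. Hence $\ker\rho$ is a finitely generated abelian group (see also \cite{McC91}).

\begin{lem}\label{lem:local}
Let $v$ be a Seifert vertex and $\beta$ an automorphism of $G_v$. Suppose that there are elements $b_e\in G_v$, for the edges $e$ at $v$, such that $\beta$ is conjugation by $b_e$ on $A_e$ and $b_{ge}=\beta(g)b_eg^{-1}$ for $g\in G_v$. Then these data extend to a class in $\MCG^0(M)$ supported in the piece of $v$. This class lies in $\Gp$ provided that:
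\begin{enumerate}
\item $\beta$ preserves $\Per\cap G_v$;
\item the permutation of the cells at $v$ that acts as $b_e$ on the cells of $e$ is an automorphism of the relation $\prec$.
\end{enumerate}
\end{lem}

\begin{proof}
The $b_e$ define a $\beta$-equivariant map on the boundary of the universal cover of the piece. It extends equivariantly to this contractible space. We obtain a homotopy equivalence of the piece that is the identity on the boundary, and we extend it by the identity to $M$. A lift to $\tM$ is equivariant for an automorphism $\alpha$, and it acts on each plane $\Pi_e$ as a deck transformation $g_e$. Let $\theta=g_e$ on the cells of $e$. At a vertex outside $Gv$, the pair $(\alpha,\theta)$ is given by a single element of $G$. At a vertex of $Gv$, it is given by $(\beta,(b_e))$, composed on both sides with elements of $G$. So Proposition \ref{prop:glue} applies.
\end{proof}

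\subsection{Free pieces}

\begin{prop}\label{prop:free}
Let $v$ be a free Seifert vertex.
\begin{enumerate}
\item The group $\rho(\Gp\cap\MCG^0(M))$ contains a finite index subgroup of the factor $\Mod(B_v)$.
\item If $[\alpha]\in\Gp\cap\ker\rho$, then $\alpha^2$ agrees with a conjugation on $G_v$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $X=X_v$, $\tau=\tau_v$, $h=h_v$, and regard $G_v$ as a group of bijections of $X$. The fiber $h$ is a nontrivial shift. So $G_v$ has finite index in the finitely generated group $\widehat G=G_v\langle\tau\rangle$. This is the group of all monotone lifts to $X$ of elements of $F_v$, acting on $X/\tau$.

An automorphism of $F_v$ representing a class of $\Mod(B_v)$ is induced by a homeomorphism of $\widetilde B_v$. By Lemma \ref{lem:fuchs}, it preserves or reverses the circular order on $X/\tau$, so it lifts to a monotone bijection of $X$. Let $H$ be the group of all these lifts. It normalizes $\widehat G$ and surjects onto $\Mod(B_v)$.

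The group $\widehat G$ has finitely many subgroups of each index. Moreover, $G_v$ has finitely many orbits of pairs made of an exit gate and one of the two orientations of $X$. So a finite index subgroup $H_1<H$ normalizes $G_v$ and preserves each of these orbits. It suffices to realize each $\xi\in H_1$. Let $\beta$ be conjugation by $\xi$ on $G_v$.

Let $e$ be an edge at $v$. By the choice of $H_1$, there is $b\in G_v$ such that $\xi'=b^{-1}\xi$ is increasing and fixes an exit gate of $e$. Then $\xi'$ fixes all the exit gates of $e$, and it normalizes $A_e$. It acts on $A_e/\langle h\rangle$ as a conjugation in $F_v$, hence trivially, because this subgroup is its own normalizer. So for $a\in A_e$, the elements $\xi'a\xi'^{-1}$ and $a$ differ by a shift. They agree on the exit gates of $e$, so they are equal. Thus $\beta$ is conjugation by $b$ on $A_e$.

Choose such an element $b_e$ for one edge in each $G_v$-orbit, and set $b_{ge}=\beta(g)b_eg^{-1}$. Then $b_e$ agrees with $\xi$ on the exit gates of $e$, for every $e$. Since $\xi$ is monotone, condition (1) of Lemma \ref{lem:local} follows from Lemma \ref{lem:per}, and condition (2) follows from Proposition \ref{prop:skew}(5).

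(2) We may assume that $\alpha(g)=h^{\chi(g)}g$ on $G_v$, with $\chi(h)=0$. On the centralizer $G_v^+$ of $h$ in $G_v$, the map $\chi$ is a homomorphism. It vanishes on elements of finite order in $F_v$. If $g\in G_v^+$ has infinite order in $F_v$, then $\langle g,h\rangle\simeq\Z^2$ contains a periodic element $g^ih^j$, with $i\neq0$. Its image $g^ih^{j+i\chi(g)}$ is also periodic. As $\langle g,h\rangle$ is not scalloped, $\chi(g)=0$. So $\chi$ vanishes on $G_v^+$. It takes a constant value $l$ on the other coset, if there is one. Then $\alpha^2$ is conjugation by $h^l$.
\end{proof}

\subsection{Periodic pieces}

\begin{prop}\label{prop:periodic}
Let $v$ be a periodic Seifert vertex.
\begin{enumerate}
\item The projection of $\rho(\Gamma^0)$ to $\Mod(B_v)$ is finite.
\item Every vertical twist of the piece of $v$ lies in $\Gp$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $G_v$ acts on the locally finite tree $\cG(h_v)$, and its vertex stabilizers have finite image in $F_v$. It is finitely generated and contains translations, so it acts cocompactly on a unique minimal invariant subtree $Y$. Fix a vertex $x$ of $Y$.

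A class in $\Gamma^0$ gives an automorphism $\alpha$ that fixes $v$, and an $\alpha$-equivariant homeomorphism $f$ of $\cQ$. This homeomorphism acts on $\cG(h_v)$ and preserves $Y$. After composing with an element of $G_v$, we may assume that $f(x)$ lies in a fixed finite set. For $g\in G_v$, the element $\alpha(g)$ moves $f(x)$ as far as $g$ moves $x$. This leaves finitely many possibilities for the image of $\alpha(g)$ in $F_v$. We conclude by applying this to a finite generating set.

(2) We first show that each periodic $g\in G_v$ has a power in some $A_e$, with $e$ at $v$. Otherwise, its image in $F_v$ is non-peripheral of infinite order, and $A=\langle g^2,h_v\rangle$ is scalloped. There are edges $e$ on both sides of the axis of $g$ in $\widetilde B_v$, and each $A_e$ contains an element with no power in $A$. By Lemma \ref{lem:planes}, every $G_v$-orbit in $\tM$ meets both sides of $W_A$. Since $G_v$ preserves $\cG(h_v)$, this contradicts Lemma \ref{lem:oneside}.

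A vertical twist gives data $(\beta,(b_e))$ as in Lemma \ref{lem:local}, where $\beta$ is the identity on each $A_e$ and $b_e\in\langle h_v\rangle$. As $\Per$ is closed under roots, $\beta$ and $\beta^{-1}$ preserve $\Per\cap G_v$. As $h_v$ is a periodic element of $A_e$, it fixes each cell of $e$. So both conditions of the lemma hold.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{C} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{C}]
Recall that $\Gamma$ has finite index in $\Gp$. So (1) follows from Propositions \ref{prop:free}(1) and \ref{prop:periodic}(1).

Let $K_0$ be the subgroup generated by the balanced multitwists and the vertical twists of the periodic pieces. It lies in $\Gp$, by Step 2 of the proof of Theorem \ref{B} and by Proposition \ref{prop:periodic}(2). Conversely, let $f\in\Gp\cap\ker\rho$. By Proposition \ref{prop:free}(2), $f^2$ is the product of vertical twists of periodic pieces and of a multitwist $D_t$. Then $D_t\in\Gp$, so a power of $D_t$ lies in $\Gamma$. This power is balanced, by Theorem \ref{B}. Hence $f$ has a power in $K_0$. Since $\ker\rho$ is a finitely generated abelian group, $K_0$ has finite index in $\Gp\cap\ker\rho$. This proves (2).
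\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Gamma'$ consist of the elements of $\Gamma^0$ that act trivially on the bases of the periodic pieces. Set $K=\Gamma^0\cap\ker\rho$ and $Q=\rho(\Gamma')$, and apply Theorem \ref{C}. Both $K$ and $Q$ are finitely presented, hence so are $\Gamma'$ and $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
As there is no Klein bottle, the bases are orientable and twist vectors form a group of rank $2n$. Let $q$ be the number of free pieces, so that there are $k+q$ skew pieces. Over $\Q$, the maps $d_T$ give a surjection $\Q^{2n}\to\Q^{n-n_{\rm sc}}$, and the differences $k_P-k_{P'}$ give a map $\delta\colon\Q^{k+q}\to\Q^{n-n_{\rm sc}}$.

No torus bounding a skew piece is scalloped, and the JSJ graph is connected. So $\delta$ is injective unless all pieces are skew, and in that case its kernel consists of the constants. By Corollary \ref{cor:free}, the balanced vectors have rank $n+n_{\rm sc}+k+q-\varepsilon$.

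By \eqref{eq:twist}, $D_t$ is trivial if and only if $t_{(v,w)}=z_v^{-1}z_w$ for an equivariant family of central elements $z_v\in G_v$. The family is determined by $t$, because adjacent fibers are independent. These vectors thus have rank $m+q$, and they are balanced by Theorem \ref{B}. Finally, modulo multitwists, the vertical twists of a piece are the homomorphisms $F_v\to\Z$ that vanish on the peripheral subgroups. For the periodic pieces, they have total rank $2g$. The formula follows from Theorem \ref{C}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
We must check that these isotopy classes are exactly the elements of $\Gamma$. A collapsed Anosov flow $f$ satisfies $f\circ\pi=\pi\circ\beta$, where $\beta$ is a self orbit equivalence and $\pi$ is homotopic to the identity. So $[f]=[\beta]\in\Gamma$. Conversely, by the smoothing theorem of Bowden and Massoni \cite[Section 1.2.1]{BoM25}, each self orbit equivalence is isotopic to a diffeomorphism $\beta'$ such that $\phi$ is $\beta'$-transverse to itself. For large $T$, the map $\phi^T\circ\beta'\circ\phi^T$ is then partially hyperbolic \cite[Proposition 2.4]{BGHP20}, and it is a collapsed Anosov flow modelled on $\phi$ \cite[Theorem A]{BFP23}.
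\end{proof}

\end{document}
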